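\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of the Singularities of Affine Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the transversal slices of affine, and more generally of symmetrizable Kac--Moody, Schubert varieties as stratified varieties. An isomorphism of Bruhat intervals comes from an isomorphism of slices exactly when it comes from an oriented stratified homeomorphism, and exactly when it preserves the local class groups, which is an explicit condition on roots. In the affine types $A$, $D$, $E$, a singularity is determined by its Bruhat interval together with the orders of the Kleinian singularities in codimension two.
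\end{abstract}

\maketitle

\section{Introduction}

The usual way to understand a singularity of a Schubert variety is to recognize it as one that is already known. This has been done for the generic singularities in type $A$ \cite{CO,MA}, for certain generic singularities in other types \cite{BP}, and for the minimal degenerations of affine Grassmannians \cite{MOV}. Pattern embeddings give a sufficient condition for two singularities to agree \cite{WY,WO}, and Richmond and Slofstra \cite{RS} decided when two Schubert varieties are globally isomorphic. Kuttler and Lakshmibai \cite{KuL} found that affine Schubert varieties have, besides singularities resembling the classical ones, others caused by imaginary roots. They asked how far the classical results carry over. In this paper we decide in general when two Schubert singularities, with their stratifications, are the same.

Let $G$ be a simply connected minimal Kac--Moody group over $\CC$ with symmetrizable Cartan matrix. Let $B=TU$ be its Borel subgroup, $U^-$ the opposite unipotent group, and $W$ the Weyl group. We identify $W$ with the set of $T$-fixed points of $G/B$ and write $X_w=\overline{Uw}$. For $x\le w$ put
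\[
N_{x,w}=X_w\cap U^-x,\qquad R_{x,w}=Uw\cap U^-x .
\]
A neighborhood of $x$ in $X_w$ is the product of an affine space and the \emph{slice} $N_{x,w}$. The slice is stratified by the $R_{x,z}$, with $z$ in the Bruhat interval $[x,w]$. Taking $x$ and $w$ maximal in their cosets, one gets the slices of Schubert varieties in affine Grassmannians.

Let $G'$ be a second such group and let $\phi\colon[x,w]\to[x',w']$, $z\mapsto z'$, be an isomorphism of posets. We say that $\phi$ \emph{lifts} if there is an isomorphism of varieties $N_{x,w}\to N_{x',w'}$ taking each $R_{x,z}$ onto $R_{x',z'}$. Lusztig and Dyer conjectured that every $\phi$ preserves Kazhdan--Lusztig polynomials, and a proof has recently appeared \cite{OA} (see \cite{BGL} for the history). Yet $\phi$ need not lift. In affine type $A_1$ all the surfaces $XY=Z^n$ occur as slices, and they have the same interval.

We show that divisor classes are the only obstruction. For $y<z$, let $\Lambda_{y,z}$ be the lattice of integer vectors $(a_u)$, indexed by the coatoms $u$ of $[y,z]$, such that $\sum a_uX_u$ is a Cartier divisor on $X_z$ at $y$. The quotient by $\Lambda_{y,z}$ is the local class group. This lattice is easy to compute. Give each covering relation $e\colon v\lessdot s_\beta v$ the positive root $\beta_e=\beta$ as its \emph{label}. Call an integer function $m$ on the covers of $[y,z]$ \emph{balanced} if $\sum_{e\in\fc}m(e)\beta_e$ is the same for all maximal chains $\fc$. Then $\Lambda_{y,z}$ consists of the vectors $(m(u\lessdot z))_u$ with $m$ balanced (Proposition~\ref{prop:UNITS}).

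\begin{thmABC}\label{A}
The following are equivalent:
\begin{enumerate}
\item $\phi$ lifts;
\item there is a homeomorphism between neighborhoods of $x$ in $N_{x,w}$ and of $x'$ in $N_{x',w'}$ which matches the strata according to $\phi$ and preserves their orientations;
\item $\phi$ identifies $\Lambda_{y,z}$ with $\Lambda_{y',z'}$ for all $x\le y<z\le w$.
\end{enumerate}
\end{thmABC}

So the stratified topology of a Schubert singularity determines its algebraic structure. The interval with its root labels determines it as well.

An interval $[y,z]$ of length two is called a \emph{diamond}. Its \emph{index} $n(y,z)$ is the index of the lattice generated by its two lower labels in the lattice generated by all four. If $G$ is simply laced of finite or affine type (we include $A_1^{(1)}$), then $N_{y,z}$ is the surface $XY=Z^{n(y,z)}$. When $n(y,z)>1$ the weight of $Z$ is imaginary, so $Z$ gives an imaginary tangent in the sense of \cite{KuL}. These numbers carry all the information that the poset misses.

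\begin{thmABC}\label{B}
Let $G$ and $G'$ be simply laced, of affine or finite type. Then $\phi$ lifts if and only if it preserves the index of every diamond.
\end{thmABC}

In particular, the poset $[x,w]$ and its indices determine which points above $x$ are singular in $X_w$. They also determine the excess $\dim T_xX_w-\dim X_w$, the multiplicity, the tangent cone of the slice, and the local intersection cohomology with any coefficients. One also gets a precise answer to the question in \cite[Remark~1.1]{KuL} on transferring classical results. A slice in affine type $A$ is isomorphic, with its strata, to a slice in $SL_m/B$ if and only if its interval occurs in the symmetric group $S_m$ and all its indices are $1$.

In arbitrary type, too, few of the conditions in (3) are needed. An interval of length three is a \emph{$k$-crown}, that is, the face poset of a $k$-gon with $k\ge2$. Call an interval $[y,z]$ of length at least three \emph{exceptional} if some prime divides the index of each of its diamonds containing $y$ or $z$.

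\begin{thmABC}\label{C}
In Theorem~\ref{A} it suffices to check {\rm(3)} for the diamonds, the $k$-crowns with $k\ge5$, and the exceptional subintervals.
\end{thmABC}

The proofs go as follows. Each maximal chain of $[x,w]$ gives an open torus in the slice. We show that these tori are intrinsic and cover the slice outside codimension two. The transition maps between them are not monomial, but they turn out to be determined by their leading monomials. What remains is linear algebra, whose decisive step resembles Cauchy's rigidity theorem for convex polyhedra.

\begin{rem}
The tori come from the product decomposition of \cite{KL,KWY,BH}; in type $A$, tori attached to maximal chains appear in \cite{GKSS}. Real balanced functions and cones of labels were studied by Dyer \cite{DY2,DY3} and Patimo \cite{PA}, and recently in \cite{BGL,GG}. Actions of tori larger than $T$ on Richardson varieties of finite type are constructed in \cite{GKS,BGS}. We do not use \cite{OA}. Our results concern isomorphisms that respect the strata, and they do not list the components of the singular locus.
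\end{rem}

The paper is organized as follows. Section~\ref{sec:PRE} collects standard facts. Section~\ref{sec:CHARTS} constructs the tori and compares those of adjacent chains. Section~\ref{sec:CONNECTION} attaches to every lift a ``flat family'' of monomial maps, and Section~\ref{sec:LIFT} proves that every flat family arises in this way. Section~\ref{sec:LINEAR} constructs flat families and proves Theorems~\ref{A} and~\ref{C}. Section~\ref{sec:ADE} applies this to the simply laced affine groups.

\section{Preliminaries}\label{sec:PRE}

We refer to \cite{KUM} for Kac--Moody groups and to \cite{BB} for the Bruhat order. We abbreviate $N=N_{x,w}$, $R=R_{x,w}$ and $d=\ell(w)-\ell(x)$. Objects attached to $[x',w']$ carry a prime. A \emph{unit} is an invertible regular function. A function $f$ has \emph{weight} $\mu$ if $f(tq)=\mu(t)^{-1}f(q)$ for $t\in T$.

\subsection{Extremal coordinates}
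For a simple reflection $s$, let $u_s^\pm$ be the root homomorphisms, and put $\dot s=u_s^-(1)u_s^+(-1)u_s^-(1)$. Define $\dot y$ using a reduced word for $y$. For a dominant weight $\lambda$, let $v_\lambda$ be a highest weight vector of the irreducible module. Let $p_y=p_y^\lambda$ be the linear form which is $1$ on $\dot yv_\lambda$ and zero on the other weight spaces. We use the following facts.
\begin{itemize}
\item $p_y$ is invariant under $\dot yU^-\dot y^{-1}$. For regular $\lambda$, the set $\{p_y\ne0\}$ is $\dot yU^-B/B$.
\item $p_y$ is $U$-invariant on the cone over $X_y$, and $U^-$-invariant on the cone over $U^-y$.
\item If $sy<y$, then $p_y(\dot sv)=p_{sy}(v)$.
\end{itemize}

\subsection{Slices}
The slice $N$ is a normal irreducible affine variety of dimension $d$. The closure of $R_{x,z}$ in it is $N_{x,z}$. The $N_{x,u}$ with $u$ a coatom are called \emph{boundary divisors}, and $\ord_u$ denotes the order along $N_{x,u}$. A one-parameter subgroup of $T$ contracts $N$ to $x$. Hence the units of $N$ are constant. Moreover, $\CC[N]$ is generated by eigenfunctions whose weights lie in $A_x=\Delta^+\cap x\Delta^+$, each real root occurring at most once. Here $\Delta^+$ is the set of all positive roots.

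Put $U^y_+=U\cap\dot yU^-\dot y^{-1}$ and $U^y_-=U^-\cap\dot yU^-\dot y^{-1}$. Each $g\in\dot yU^-\dot y^{-1}$ factors uniquely as $g=a_-a_+=b_+b_-$, with $a_\pm,b_\pm\in U^y_\pm$. For $q=gy$ put
\[
\rho_y(q)=a_-^{-1}q,\qquad \sigma_y(q)=b_+^{-1}q .
\]
Then $(\rho_y,\sigma_y)$ is a $T$-equivariant isomorphism $\dot yU^-B/B\to Uy\times U^-y$; see \cite{KL,KWY}, and \cite{BH} for Kac--Moody groups. For $y\in[x,w]$ it restricts to an isomorphism
\begin{equation}\label{eq:PROD}
N\cap\dot yU^-B/B\;\cong\;R_{x,y}\times N_{y,w},
\end{equation}
under which $R_{x,z}$ corresponds to $R_{x,y}\times R_{y,z}$. By the invariance properties above,
\begin{equation}\label{eq:RATIOS}
p_y/p_x=(p_y/p_x)\circ\rho_y,\qquad p_w/p_y=(p_w/p_y)\circ\sigma_y .
\end{equation}

The decomposition at $y=x$ shows that $\mathbb A^{\ell(x)}\times R$ is the complement of a hypersurface in the affine space $Uw$. So $R$ is smooth, affine and factorial, and $H^1(R,\ZZ)$ is its group of units modulo constants. As $N$ is a cone, $\Lambda_{x,w}$ is the group of divisors on $N$ of the units of $R$. A unit is determined by its divisor up to a constant.

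\subsection{Bruhat intervals}\label{subsec:BRUHAT}
The order complex of the open interval $(x,w)$ is a shellable sphere of dimension $d-2$ \cite[\S2.7]{BB}. The \emph{flip at $i$} of a maximal chain $y_0\lessdot\dots\lessdot y_d$ replaces $y_i$ by the other middle element of the diamond $[y_{i-1},y_{i+1}]$. Any two maximal chains are connected by flips.

An interval with $d\ge2$ is \emph{dihedral} if its labels lie in a plane $P$. The reflections in the real roots of $P$ then generate a dihedral group $W_P$, with canonical generators $s,t$ and simple roots $\alpha_s,\alpha_t$. Let $x_0$ be the shortest element of $W_Px$. By \cite[Theorem~1.4]{DY1}, the map $vx_0\mapsto v$ identifies $[x,w]$, with its labels, with an interval of $W_P$. We write $\mathbf s_k=sts\cdots$ and $\mathbf t_k=tst\cdots$ for the words with $k$ letters. Put $\gamma_1=\alpha_s$, $\gamma_2=s\alpha_t$, $\gamma_3=st\alpha_s$, and so on. For $y=\mathbf s_kx_0$, the roots of $U_+^y$ lying in $P$ are $\gamma_1,\dots,\gamma_k$. The interval $[x^{-1},w^{-1}]$ is dihedral for the plane $x_0^{-1}P$, and inversion reverses the words.

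\section{Chains and charts}\label{sec:CHARTS}

\subsection{Atoms}
Let $C$ be the convex cone generated by the weights of $\CC[N]$.

\begin{lem}\label{lem:ATOM}
Let $y=s_\beta x$ be an atom of $[x,w]$. Then $\beta$ spans an extremal ray of $C$. The eigenfunctions with weight on this ray are the multiples of the powers of one function $f_y$, of weight $\beta$. It has a unique normalization such that $p_y/p_x=f_y^{\langle x\lambda,\beta^\vee\rangle}$ for all $\lambda$. Moreover,
\[
(f_y,\sigma_y)\colon\{f_y\neq0\}\to\Gm\times N_{y,w}
\]
is an isomorphism.
\end{lem}
\begin{proof}
We claim that $\beta$ is not a nonnegative combination of other elements of $A_x$. Choose a simple $s$ with $sy<y$. If $y=sx$, then $\beta$ is simple and the claim is clear. Otherwise $sx<x$, the cover $sx\lessdot sy$ has label $s\beta$, and $sA_x\subset A_{sx}$. The claim follows by induction on $\ell(y)$.

Write $y=asb$ and $x=ab$, both reduced. Then $N_{x,y}$ is the line of points $\dot au_s^-(c)\dot bB$, $c\in\CC$. The coordinate $c$ has weight $\beta$, and on this line $p_y/p_x=c^{\langle x\lambda,\beta^\vee\rangle}$. Let $f_y$ be the eigenfunction extending $c$. The assertions on eigenfunctions now follow from the claim. A real coroot is primitive, so the integers $\langle x\lambda,\beta^\vee\rangle$ have no common factor, and the normalization is unique. The last assertion is \eqref{eq:PROD} combined with \eqref{eq:RATIOS}.
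\end{proof}

Let $\fa\colon x=y_0\lessdot\dots\lessdot y_k$ be a chain in $[x,w]$ with labels $\beta_1,\dots,\beta_k$. Iterating the lemma gives an open set $O_\fa\subset N$ and an isomorphism
\[
(t_1,\dots,t_k,\sigma_\fa)\colon O_\fa\to\Gm^k\times N_{y_k,w}.
\]
Here $\sigma_\fa=\sigma_{y_k}\cdots\sigma_{y_1}$, and $t_j=f_{y_j}\circ\sigma_{y_{j-1}}\cdots\sigma_{y_1}$ has weight $\beta_j$. The construction is compatible with the strata and with making $w$ smaller. In particular $\Gm^k\times\{y_k\}$ is an open torus $\TT_\fa\subset R_{x,y_k}$, the \emph{chart} of $\fa$. Put $\lambda_j=\langle y_{j-1}\lambda,\beta_j^\vee\rangle$. By \eqref{eq:RATIOS},
\begin{equation}\label{eq:PLUCKER}
p_{y_k}/p_x=t_1^{\lambda_1}\cdots t_k^{\lambda_k}\quad\text{on }N_{x,y_k}.
\end{equation}
For a maximal chain $\fc$, the chart $\TT_\fc$ extends to an open set $\overline\TT_\fc=\Gm^{d-1}\times\mathbb A^1$ of $N$, in which $t_d=0$ defines the boundary divisor of $y_{d-1}$.

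\subsection{Diamonds and flips}

\begin{lem}\label{lem:DIAMOND}
Let $[x,w]$ be a diamond whose chains have labels $(a,b)$ and $(\tilde a,\tilde b)$. These pairs are bases of the same lattice, with opposite orientations, and $\tilde a=\kappa a+nb$, where $\kappa\in\ZZ$ and $n=n(x,w)$. Both charts equal $R$. If $t_1^it_2^j$ and $\tilde t_1^{\,k}\tilde t_2^{\,l}$ have the same weight, they are equal.
\end{lem}
\begin{proof}
As $a$ and $b$ are independent, each chart is the open $T$-orbit. So $N$ is a toric surface, and its four orbits are the strata. The function $\tilde t_1$ vanishes on the divisor $t_2=0$, and symmetrically. This proves the first assertions.

For the last one it suffices to find a point $q\in R$ at which, for each $\lambda$, the four coordinates $p_v$, $v\in[x,w]$, are equal. Indeed, at such a point $t_1=t_2=\tilde t_1=\tilde t_2=1$ by \eqref{eq:PLUCKER}. We use induction on $\ell(w)$, and we do not distinguish a point from a vector representing it. Let $s$ be simple with $sw<w$.

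Suppose $sx>x$. The middle elements are then $sx$ and $sw$. Take $q_0\in R_{x,sw}$ with $p_x=p_{sw}$, and put $q=u_s^-(1)q_0$. For $v\in\{x,sw\}$ the form $p_v$ is $u_s^-$-invariant. Hence $p_v(q)=p_v(q_0)$ and $p_{sv}(q)=p_v(u_s^+(1)q_0)$. The weights of $q_0$ lie on a line not parallel to $\alpha_s$, so the latter value is also $p_v(q_0)$.

Suppose $sx<x$, and let $q_0$ be the point for $[sx,sw]$. Write $q_0=u_s^-(\epsilon)g\cdot sx$ with $g\in U^-\cap\dot s^{-1}U^-\dot s$. Put $q=\dot su_s^-(-\epsilon)q_0\in N$. If $v\in[x,w]$ and $sv<v$, then $sv\in[sx,sw]$ and $p_v(q)=p_{sv}(q_0)$. The only other possibility is $v=sw$. In that case $x\in[sx,sw]$, and $p_x(q_0)=p_{sx}(q_0)$ gives $\epsilon=1$. Then $q=u_s^-(1)u_s^+(-1)q_0$, and $p_{sw}(q)=p_{sw}(q_0)$.
\end{proof}

\begin{lem}\label{lem:COVER}
For $d\ge2$, the common zero set of the $f_y$ has codimension at least two. Consequently the $\overline\TT_\fc$ cover $N$ outside codimension two.
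\end{lem}
\begin{proof}
For $d=2$ the zero set is $\{x\}$. Let $d>2$, and suppose that it has a component $E$ of codimension one. Then $E$ is $T$-stable and contains $x$. For regular $\lambda$, the boundary of $N$ is the zero set of $p_w/p_x$. So $E$ meets some boundary divisor $N_{x,u}$ in dimension at least $d-2$. This contradicts the lemma for $[x,u]$. The second assertion follows by induction.
\end{proof}

A \emph{monomial} of a maximal chain $\fc$ is a unit $c\,t_1^{m_1}\cdots t_d^{m_d}$ of $\TT_\fc$. Let $\tilde\fc$ be the flip of $\fc$ at $i$. The \emph{flip} of a monomial of $\fc$ is the monomial of $\tilde\fc$ with the same constant $c$, the same weight, and the same $m_j$ for $j\neq i,i+1$. This defines a group isomorphism. Flips at $i$ and $j$ commute when $|i-j|\ge2$.

A monomial and its flip are in general different functions, but they have the same leading term. Write $h\sim\tilde h$ if $h/\tilde h$ can be restricted successively to $N_{x,y_{d-1}},\dots,N_{x,y_{i+1}}$, having order zero at each step, and the final restriction is $1$.

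\begin{lem}\label{lem:FLIP}
The flip of a monomial $h$ is the only monomial $\tilde h$ of $\tilde\fc$ with $h\sim\tilde h$.
\end{lem}
\begin{proof}
The relation $\sim$ is multiplicative, and a monomial which is $\sim1$ equals $1$. This gives uniqueness. A monomial in $t_1,\dots,t_{i+1}$ agrees with its flip on $N_{x,y_{i+1}}$, by Lemma~\ref{lem:DIAMOND}. Let $j>i+1$. Apply \eqref{eq:PLUCKER} to both chains, for $k=j$ and $k=j-1$. This gives $t_j^{\lambda_j}\sim\tilde t_j^{\lambda_j}$. As $\lambda$ varies, the $\lambda_j$ have no common factor. So $t_j\sim\tilde t_j$.
\end{proof}

\subsection{Dihedral intervals and crowns}
By Lemma~\ref{lem:DIAMOND}, the labels of any one maximal chain generate the lattice $Q_{x,w}$ generated by all labels.

Suppose that $d=3$ and the interval is not dihedral. Then every chart is the open $T$-orbit, which equals $R$ by Lemma~\ref{lem:COVER}. So $N$ is a toric threefold with character lattice $Q_{x,w}$. The rays of $C$ correspond to the atoms, its facets correspond to the coatoms, and the interval is a $k$-crown with $k\ge3$.

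Thus the dihedral intervals of length three are exactly the $2$-crowns. It follows that an interval is dihedral if and only if all its subintervals of length three are $2$-crowns. In particular $\phi$ preserves this property.

\begin{lem}\label{lem:DIHEDRAL}
Let $[x,w]$ be dihedral.
\begin{enumerate}
\item A diamond $[\mathbf s_k,\mathbf t_{k+2}]$ or $[\mathbf t_k,\mathbf s_{k+2}]$ has index $1$.
\item If $d\ge4$, some diamond starting at an atom has index greater than $1$.
\item $\Lambda_{x,w}$ has rank two.
\item If $d\ge3$, the zero set of each $f_y$ is irreducible and meets $R$.
\end{enumerate}
\end{lem}
\begin{proof}
The two covers of $\mathbf s_k$ have labels $\gamma_{k+1}$ and $\alpha_t$. These are also the labels of the chain $\mathbf s_k\lessdot\mathbf s_{k+1}\lessdot\mathbf t_{k+2}$, which gives (1).

The chain $\mathbf s_k\lessdot\mathbf t_{k+1}\lessdot\mathbf s_{k+2}$ has labels $\alpha_t,\alpha_s$. So $n(\mathbf s_k,\mathbf s_{k+2})$ is the coefficient of $\alpha_s$ in $\gamma_{k+1}$. If $W_P$ has order $2m$, the usual formula for $\gamma_{k+1}$ gives
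\[
n(\mathbf s_k,\mathbf s_{k+2})\,n(\mathbf t_k,\mathbf t_{k+2})=\frac{\sin^2((k+1)\pi/m)}{\sin^2(\pi/m)}.
\]
If $W_P$ is infinite, the product is at least $(k+1)^2$. In (2) the atoms are $\mathbf s_k,\mathbf t_k$ with $1\le k\le m-3$, so the product exceeds $1$.

There are two coatoms. If their top labels are $\gamma$ and $\tilde\gamma$, the unit $p_w/p_x$ has orders $-\langle w\lambda,\gamma^\vee\rangle$ and $-\langle w\lambda,\tilde\gamma^\vee\rangle$. These are independent linear forms in $\lambda$, which gives (3).

In (4), $y$ lies below both coatoms, so $f_y$ vanishes on no boundary divisor. The units of $R\cap\{f_y\ne0\}\cong\Gm\times R_{y,w}$ have rank three modulo constants, and those of $R$ have rank two. Since $R$ is factorial, $f_y$ has exactly one irreducible factor.
\end{proof}

\section{The connection between lifts and flat families}\label{sec:CONNECTION}

\subsection{The charts are intrinsic}
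The first lemma is a case of Iitaka's theory of automorphisms of open varieties \cite[Chapter~11]{II}.

\begin{lem}\label{lem:LOG}
Any two $\Gm$-actions on $R$ commute. A $\Gm$-action on $R$ is trivial if it has a fixed point at which all tangent weights are nonnegative.
\end{lem}
\begin{proof}
By the Deodhar decomposition \cite{DE,BD}, the Hodge--Deligne polynomial of $R$ is the Kazhdan--Lusztig $R$-polynomial, whose constant term is $(-1)^d$. So $H_c^*(R)$ has a nonzero part of type $(0,0)$. By duality $H^*(R)$ has a nonzero part of type $(d,d)$. As $R$ is affine, this part lies in $H^d$. Hence there is a nonzero logarithmic $d$-form $\Omega$ on $R$.

Logarithmic forms do not depend on the normal crossing compactification, and they inject into cohomology \cite[\S3.2]{DL}. So they are fixed by every connected algebraic group acting on $R$. Let $\xi$ be the vector field of a $\Gm$-action. An equivariant compactification shows that the contraction $\iota_\xi\Omega$ is logarithmic. Any second action fixes $\Omega$ and $\iota_\xi\Omega$, hence fixes $\xi$.

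For the second assertion, expand the invariant form $\Omega$ in eigencoordinates at the fixed point. If the weights are nonnegative and not all zero, no term is invariant.
\end{proof}

\begin{defn}
A \emph{flat family} over $\phi$ consists of an isomorphism $g_\fc\colon\TT_\fc\to\TT_{\fc'}$ for each maximal chain $\fc$, of the form
\begin{equation}\label{eq:TRI}
g_\fc^*t_j'=c_j\,t_j\prod_{i<j}t_i^{a_{ij}},
\end{equation}
such that the maps $g_\fc^*$ commute with all flips of monomials.
\end{defn}

A flat family is determined by any one of its members. Flat families can be composed and inverted. Keeping only the first coordinates gives a flat family on $[x,z]$. Fixing the value of $t_1$ gives one on $[y,w]$, for $y$ an atom. Restricting to diamonds in this way, one sees that $\phi$ preserves indices if it carries a flat family.

\begin{prop}\label{prop:INTRINSIC}
A lift $\Phi$ of $\phi$ maps each $O_\fa$ onto $O_{\fa'}$, and its restrictions to the charts form a flat family. A lift of the identity of $[x,w]$ multiplies each $t_j$ by a constant.
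\end{prop}
\begin{proof}
By Lemma~\ref{lem:LOG}, $\Phi T\Phi^{-1}$ commutes with $T'$. It therefore preserves the weight space $\CC f_{y'}$. So $\Phi^*f_{y'}$ is a $T$-eigenfunction. It is a coordinate on the line $N_{x,y}$, hence a multiple of $f_y$. Thus $\Phi$ induces lifts $N_{y,w}\to N_{y',w'}$ on the nonzero level sets of $f_y$. By induction $\Phi(O_\fa)=O_{\fa'}$.

Now $\Phi^*t_j'$ is a unit of $\Gm^j\times N_{y_j,w}$, hence a monomial in $t_1,\dots,t_j$. On $N_{x,y_j}$ it has order one along $N_{x,y_{j-1}}$. This gives \eqref{eq:TRI}. As $\Phi$ respects $\sim$, Lemma~\ref{lem:FLIP} gives flatness.

A lift of the identity preserves the divisor of $p_{y_j}/p_x$ on $N_{x,y_j}$, so it multiplies this function by a constant. The last assertion follows from \eqref{eq:PLUCKER} by induction on $j$.
\end{proof}

\subsection{Faces}
Let $S$ be a torus acting on $N$ by lifts of the identity and containing the image of $T$. Call a one-parameter subgroup $\chi$ of $S$ \emph{nonnegative} if its grading of $\CC[N]$ has no negative degrees. The degree zero part then defines a retraction $\rho\colon N\to N^\chi$ onto the fixed locus.

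\begin{lem}\label{lem:FACE}
If $\chi$ is nonnegative, then $N^\chi=N_{x,z}$ for some $z$. Moreover, $\chi$ is nonnegative as soon as all the $f_y$ have nonnegative degree.
\end{lem}
\begin{proof}
The retract $N^\chi$ is irreducible. Let $R_{x,z}$ be the stratum which meets it densely. By Lemma~\ref{lem:LOG}, $\chi$ acts trivially on $R_{x,z}$. This proves the first assertion.

Apply it to a one-parameter subgroup exposing an extremal ray of the cone of $S$-weights. Then $S$ acts on $N_{x,z}$ through a torus of rank one. All labels of $[x,z]$ are therefore proportional, and $z$ is an atom. Hence the cone is generated by the weights of the $f_y$.
\end{proof}

We call $z$ a \emph{face} if it arises in this way for some $S$ and $\chi$.

\begin{prop}\label{prop:FACE}
Let $z$ be a face, with retraction $\rho$. For every maximal chain $\fa$ of $[x,z]$, the first projection of $O_\fa\cong\TT_\fa\times N_{z,w}$ is $\rho$. The rational map $\sigma_\fa$ does not depend on $\fa$.
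\end{prop}
\begin{proof}
By Proposition~\ref{prop:INTRINSIC}, $O_\fa$ is $\chi$-stable and its coordinates $t_j$ are eigenfunctions. They do not vanish on $\TT_\fa\subset N^\chi$, so they are invariant. Hence $\rho$ is the first projection on the dense open subset $\rho^{-1}(\TT_\fa)$ of $O_\fa$, and so on all of $O_\fa$.

Let $\tilde\fa$ be a second chain and let $r\in\TT_\fa\cap\TT_{\tilde\fa}$. Both $\sigma_\fa$ and $\sigma_{\tilde\fa}$ identify $\rho^{-1}(r)$ with $N_{z,w}$. They differ by a lift $\psi$ of the identity of $[z,w]$. By construction $\psi(q)=b(q)q$, where $b$ is a morphism to the unipotent algebraic group through which $U$ acts on $X_w$. On
\[
T_zN_{z,w}=T_zX_w/T_z(Uz)
\]
the differential of $\psi$ is the action of $b(z)$, which is unipotent. But $\psi$ is diagonalizable on $\CC[N_{z,w}]$, by Proposition~\ref{prop:INTRINSIC}. So its differential is the identity, and therefore so is $\psi$.
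\end{proof}

\begin{rem}\label{rem:CONNECTED}
Suppose that $d\ge2$ and $[x,w]$ is not dihedral, so that $\dim C\ge3$. The extremal rays of $C$ correspond to the atoms, and they are connected through the two-dimensional faces of $C$. So any two atoms are joined by a sequence of atoms in which consecutive terms lie below a common face $z<w$.
\end{rem}

\section{Lifting flat families}\label{sec:LIFT}

\subsection{Units}
A \emph{flat monomial} is a choice of a monomial $h_\fc$ for each maximal chain, compatible with flips. The chains containing a given cover are connected by flips which keep that cover. So a flat monomial is the same as a constant together with a balanced function. By Lemma~\ref{lem:FLIP}, each unit of $R$ gives a flat monomial.

\begin{prop}\label{prop:UNITS}
Every flat monomial comes from a unit of $R$. A balanced function, even with rational values, is determined by its values on the top covers.
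\end{prop}
\begin{proof}
If a balanced function vanishes on both upper covers of a diamond, it vanishes on the lower ones, because their labels are independent. Descending induction gives the second assertion.

We prove the first by induction on $d$, the case $d\le1$ being clear. Let $[x,w]$ be dihedral. Flat monomials modulo constants embed in $\ZZ^2$, and by Lemma~\ref{lem:DIHEDRAL}(3) the units have finite index among them. So a power of $h_\fc$ is a unit. By normality $h_\fc$ is a unit. Its flat monomial agrees with the given one at $\fc$, hence everywhere.

Otherwise, induction shows that chains through the same atom give the same rational function $h_\fc$. Chains which differ only below a face $z<w$ also give the same function, by Proposition~\ref{prop:FACE} and induction for $[x,z]$. By Remark~\ref{rem:CONNECTED} all $h_\fc$ coincide. By Lemma~\ref{lem:COVER} they define a unit.
\end{proof}

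This proves the description of $\Lambda_{y,z}$ given in the Introduction.

\subsection{The $2$-crown}
Let $[x,w]$ be a $2$-crown with atoms $y_1,y_2$ and coatoms $u_1,u_2$. Both chains through $y_i$ have the chart $\TT_i=R\cap\{f_{y_i}\neq0\}$, and the flip between them is the identity on functions. Let $\nu$ be the order along the irreducible divisor $E=\{f_{y_2}=0\}$.

\begin{lem}\label{lem:CROWN}
There is a $T$-invariant function $\theta$ which is a primitive monomial in both charts and has the following properties.
\begin{enumerate}
\item $\ord_{u_1}\theta>0$, and $n(x,u_1)\ord_{u_1}\theta+n(x,u_2)\ord_{u_2}\theta=0$.
\item Each monomial $h$ of $\TT_2$ equals $h^\flat(1+\theta)^{\nu(h)}$, where $h^\flat$ is a monomial of $\TT_1$. Some $h$ has $\nu(h)=1$.
\item The flip of $h$ below $u_1$ is $h^\flat$. Its flip below $u_2$ is $h^\flat\theta^{\nu(h)}$.
\end{enumerate}
\end{lem}
\begin{proof}
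Let $\theta_i$ generate the invariant monomials of $\TT_i$ modulo constants. Then $\CC(N)^T=\CC(\theta_1)=\CC(\theta_2)$. In a chain through $u_j$, the exponent of $t_3$ in $\theta_i$ is $\pm[Q_{x,w}:Q_{x,u_j}]$. The product of $[Q_{x,w}:Q_{x,u_j}]$ and $n(x,u_j)$ is the index in $Q_{x,w}$ of the lattice generated by the two atom labels. So it does not depend on $j$.

The two orders of $\theta_i$ have opposite signs. Otherwise, after inverting $\theta_i$ if necessary, $f_{y_i}^k\theta_i$ would be regular on $N$ for large $k$, contrary to Lemma~\ref{lem:ATOM}. So we may assume that $\theta_1$ and $\theta_2$ both vanish on $N_{x,u_1}$ and both have a pole on $N_{x,u_2}$. As they are related by a M\"obius transformation, they are proportional. This gives (1).

By Lemma~\ref{lem:COVER}, $E$ meets $\TT_1$. Being irreducible and $T$-stable, it is a level set of $\theta$ there. Scale $\theta$ so that this level is $-1$. Then (2) follows; its last assertion holds because $R$ is factorial. Finally (3) follows from (1), (2) and Lemma~\ref{lem:FLIP}.
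\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:LIFT}
Every flat family over $\phi$ is induced by a lift of $\phi$.
\end{thm}
\begin{proof}
We use induction on $d$, and regard each $g_\fc$ as a birational map $N\dashrightarrow N'$.

\emph{Step 1: reductions.} It suffices to show that the $g_\fc$ coincide. Indeed, each extends to an isomorphism $\overline\TT_\fc\to\overline\TT_{\fc'}$. By Lemma~\ref{lem:COVER} and normality, their common value is then an isomorphism $N\to N'$. On each boundary divisor it is the lift provided by induction, so it respects the strata. This settles $d\le2$, by Lemma~\ref{lem:DIAMOND}.

Apply induction to $[y,w]$ for each value of $t_1$. This shows that the $g_\fc$ coincide for all $\fc$ through a given atom $y$. By the argument just given, they define an isomorphism $\{f_y\ne0\}\to\{f_{y'}\ne0\}$.

\emph{Step 2: $2$-crowns.} We have two maps $g_i\colon\TT_i\to\TT_i'$. Let $h$ be a monomial of $\TT_2'$. Flatness and Lemma~\ref{lem:CROWN}(3) give
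\[
g_1^*(h^\flat)=(g_2^*h)^\flat,\qquad (g_1^*\theta')^{\nu'(h)}=\theta^{\nu(g_2^*h)} .
\]
Taking $\nu'(h)=1$ shows that $g_1^*\theta'$ is a power of $\theta$. Both are primitive and vanish on $N_{x,u_1}$, so $g_1^*\theta'=\theta$. Hence $\nu'(h)=\nu(g_2^*h)$ for all $h$. Now Lemma~\ref{lem:CROWN}(2) gives $g_1^*h=g_2^*h$.

\emph{Step 3: dihedral intervals with $d\ge4$.} By Lemma~\ref{lem:DIHEDRAL}, there is a diamond $[y_1,y_3]$ of index greater than $1$ with $y_1$ an atom. By part (1) of that lemma, the words of $y_1$ and $y_3$ begin with the same letter. The same holds for $y_1'$ and $y_3'$. Let $y_2$ be the middle element whose word begins like that of $y_1$.

We may assume that $y_2'$ also begins like $y_1'$. If it does not, then the three words end with the same letter, and we replace $[x',w']$ by its inverse. This is permitted because $u\dot x'B\mapsto\dot x'^{-1}u^{-1}B$, for $u\in U_-^{x'}$, is a lift of inversion, so that we can compose with its flat family.

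Let $\fa=(x,y_1,y_2,y_3)$ and $v=y_3$. We claim that, as rational maps,
\begin{equation}\label{eq:ASSOC}
\sigma_\fa=\sigma_v,\qquad t_j=t_j\circ\rho_v\quad(j=1,2,3).
\end{equation}
Let $T_P$ be the largest subtorus of $T$ on which the labels are trivial. It fixes the slices of all subintervals pointwise. So the factors $a_\pm,b_\pm$ that occur below commute with $T_P$. Let $H^j_\pm$ be the centralizer of $T_P$ in $U^{y_j}_\pm$. By \S\ref{subsec:BRUHAT} and the choice of $\fa$,
\[
H^1_+\subset H^2_+\subset H^3_+,\qquad H^1_-\supset H^2_-\supset H^3_- .
\]
Hence $\sigma_{y_j}\cdots\sigma_{y_1}$ moves each point by an element of $H^j_+$. For $j=3$ this gives $\sigma_\fa=\sigma_v$. The group $H_+^{j-1}$ preserves $p_{y_{j-1}}$ and $p_{y_j}$, so
\[
t_j^{\lambda_j}=p_{y_j}/p_{y_{j-1}}\quad\text{on }N,\qquad j=1,2,3 .
\]
The map $\rho_v$ moves each point by an element of $H^3_-$, which preserves these three ratios. This proves \eqref{eq:ASSOC}. The same holds in $N'$.

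Complete $\fa$ to a maximal chain $\fc$ by a chain $\fb$ of $[v,w]$. In the decomposition \eqref{eq:PROD} at $v$, we have by \eqref{eq:ASSOC}
\[
g_\fc(r,q)=\bigl(g_\fa(r),\,\kappa(r)\,g_\fb(q)\bigr).
\]
Here $g_\fb\colon\TT_\fb\to\TT_{\fb'}$ is an isomorphism, and the coordinates of $\kappa$ are monomials of $\fa$. Flatness under the flips below $v$ shows that these coordinates belong to flat monomials of $[x,v]$. So they are units of $R_{x,v}$. By induction, $g_\fa$ is an isomorphism $R_{x,v}\to R_{x',v'}$. Hence $g_\fc$ is an isomorphism $R_{x,v}\times\TT_\fb\to R_{x',v'}\times\TT_{\fb'}$.

By Lemma~\ref{lem:DIHEDRAL}(4), applied to $[x,v]$ and to $[x,w]$, the first of these open sets meets the irreducible divisor $\{f_{y_1}=0\}$. The same holds in $N'$. Together with Step 1, this shows that $g_\fc$ is an isomorphism outside codimension two, hence an isomorphism. Both boundary divisors meet $\{f_{y_1}\neq0\}$, so it respects the strata as in Step 1. Its flat family agrees with the given one at $\fc$, hence everywhere.

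\emph{Step 4: the remaining intervals.} Let $z<w$ be a face, and assume for the moment that $z'$ is a face too. Fix a maximal chain $\fb$ of $[z,w]$, and let $\fa$ run through the maximal chains of $[x,z]$. By Proposition~\ref{prop:FACE}, the birational identification of $N$ with $N_{x,z}\times N_{z,w}$ does not depend on $\fa$. The same holds for $N'$. In these terms
\[
g_{\fa\fb}(r,q)=\bigl(g_\fa(r),\,\kappa_\fa(r)\,g_\fb(q)\bigr).
\]
By flatness, $g_\fb$ can be taken independent of $\fa$, and the coordinates of the $\kappa_\fa$ are then flat monomials. By induction and Proposition~\ref{prop:UNITS}, neither $g_\fa$ nor $\kappa_\fa$ depends on $\fa$. By Step 1 and Remark~\ref{rem:CONNECTED}, it therefore suffices to prove that $\phi$ takes faces to faces.

This is obvious when $\phi$ is an identity map, so the theorem holds in length $d$ for identity maps. In general, let $\chi$ define the face $z$. For $c\in\CC^\times$, the maps $g_\fc\chi(c)g_\fc^{-1}$ form a flat family over the identity of $[x',w']$. They therefore come from a lift $\chi'(c)$. This lift multiplies each chart coordinate by a power of $c$. So $\chi'$ is a $\Gm$-action commuting with $T'$.

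The $\chi'$-degree of $f_{y'}$ is the $\chi$-degree of $f_y$. By Lemma~\ref{lem:FACE}, $\chi'$ is nonnegative and defines a face. Now $\chi$ is trivial on $N_{x,v}$ exactly when it fixes the coordinates of a chain from $x$ to $v$. By \eqref{eq:TRI}, this holds if and only if $\chi'$ is trivial on $N_{x',v'}$. Hence the face of $\chi'$ is $z'$.
\end{proof}

\section{Linear families}\label{sec:LINEAR}

Let $M_\fc=\QQ^d$, with basis $e_1,\dots,e_d$, be the space of exponents of the chain $\fc$. Flips act on these spaces by unimodular integer matrices. A \emph{linear family} over $\phi$ consists of linear maps $L_\fc\colon M_\fc\to M_{\fc'}$ which commute with flips and are \emph{unitriangular}:
\[
L_\fc e_j\in e_j'+\sum_{i<j}\QQ e_i'.
\]
It induces a linear family on every subinterval. If its entries are integers, the inverse matrices define a flat family with all constants equal to $1$.

\subsection{Existence}

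\begin{prop}\label{prop:LINEAR}
Suppose that $\phi$ preserves the index of every diamond. Suppose also that it preserves the linear relations among the atom labels of every $k$-crown in $[x,w]$ with $k\ge5$. Then there is exactly one linear family over $\phi$.
\end{prop}
\begin{proof}
For $d=2$, we need $L(\kappa e_1+ne_2)=\kappa'e_1'+ne_2'$. This forces
\begin{equation}\label{eq:RANKTWO}
Le_2=e_2'+\tfrac{\kappa'-\kappa}{n}\,e_1'.
\end{equation}
Both flips have determinant $-1$, so this map is unitriangular for the other chain as well.

Let $d\ge3$, and assume the result for all proper subintervals. Identify $M_\fc$ with the space of its flip at $1$, whose first basis vector we call $\tilde e_1$. The families above the two atoms prescribe maps on $M_\fc/\QQ e_1$ and on $M_\fc/\QQ\tilde e_1$. By uniqueness, these maps agree on the common quotient by $\QQ e_1+\QQ\tilde e_1$. So there is exactly one map $L_\fc$ inducing both. This proves uniqueness.

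By this characterization, $L_\fc$ commutes with the flip at $1$ and with the flips at $i\ge3$. For the same reason it restricts, on the span of $e_1,\dots,e_{d-1}$, to the family of $[x,y_{d-1}]$. In particular it is unitriangular. It remains to check the flip at $2$.

\emph{The case of a $k$-crown, $k\ge3$.} Weights identify every $M_\fc$ with $Q_{x,w}\otimes\QQ$, and the flips become the identity. Let $y$ be an atom lying below the coatoms $u^\pm$. Let $\beta$ be its label, and let $\beta^\pm$ be the labels of its two neighbors. Computing modulo $\beta$ with Lemma~\ref{lem:DIAMOND} gives, with respect to $Q_{x,w}$,
\begin{equation}\label{eq:DET}
|\det(\beta^-,\beta,\beta^+)|=n(x,u^-)\,n(x,u^+)\,n(y,w).
\end{equation}
For $k=3$ there is no relation among the atom labels. For $k=4$ there is one, and its coefficients are these determinants with alternating signs. So for every $k$ there is a linear map taking atom labels to the corresponding atom labels. It is triangular for every chain, with positive diagonal entries. The first two entries are $1$, because indices are preserved. The third is $1$ by \eqref{eq:DET}. This map is therefore a linear family.

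\emph{The case of a $2$-crown.} We use the notation of Lemma~\ref{lem:CROWN}. Identify the exponent spaces of $\TT_1$ and $\TT_2$ by the flip below $u_1$, and call the result $M$. Let $L$ be the map constructed above for the chains through $u_1$. It induces the families of $[y_1,w]$ and $[y_2,w]$, so it is unitriangular for all four chains. It suffices to show that it commutes with the flip below $u_2$.

Let $\xi\in M^*$ be $\ord_{u_1}$, and let $\eta_i\in M^*$ be $\ord_{u_2}$ on the monomials of $\TT_i$. The forms $\xi,\eta_i$ span the annihilator of the exponent of $f_{y_i}$. So $\xi,\eta_1,\eta_2$ is a basis of $M^*$. By unitriangularity, $L$ matches it with $\xi',\eta_1',\eta_2'$. Let $m$ be the exponent of $\theta$ divided by $\ord_{u_2}\theta$. By Lemma~\ref{lem:CROWN}(1), its coordinates are
\[
\bigl(-n(x,u_2)/n(x,u_1),\,1,\,1\bigr).
\]
Hence $Lm=m'$. By parts (2) and (3) of that lemma, the flip below $u_2$ is $h\mapsto h+(\eta_2-\eta_1)(h)\,m$. So $L$ commutes with it.

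\emph{The case $d\ge5$.} For any $d\ge4$, let $D$ be the difference of the maps $L_\fc$ of two chains related by the flip at $2$. By induction, $D$ has image in $\QQ e_1'$ and vanishes on the hyperplane spanned by $e_1,\dots,e_{d-1}$. If $d\ge5$, the flip at $d-1$ commutes with the flip at $2$ and with the maps $L_\fc$. So $D$ also vanishes on the corresponding hyperplane of the flipped chains. The two hyperplanes are different, and therefore $D=0$.

\emph{The case $d=4$.} A flip at $2$ is specified by an atom $y$ and a coatom $u>y$. Write $De_4=c(y,u)e_1'$, where $c(y,u)$ is defined up to sign.

Fix $u$. The chains through $u$ form a cycle of flips at $1$ and at $2$. The weight of $L_\fc e_4$ is unchanged by a flip at $1$. It changes by $\pm c(y,u)\beta_{x'\lessdot y'}$ under a flip at $2$. Hence
\[
\sum_{y<u}\pm c(y,u)\,\beta_{x'\lessdot y'}=0 .
\]
Now fix $y$, and let $h$ be a unit of $R_{y,w}$. Its exponent lies in the span of $e_2,e_3,e_4$ and is compatible with the flips at $2$ and $3$. Follow the $e_1'$-coefficient of its image around the cycle of chains through $y$. This gives
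\[
\sum_{u>y}\pm c(y,u)\,\ord_uh=0 .
\]
In an interval of length three, any set of at most three atom labels is independent. The same holds for the forms $\ord_u$ on its units. For $k\ge3$ this is because they are extremal rays of a pointed three-dimensional cone; for $k=2$ use Lemma~\ref{lem:DIHEDRAL}(3).

Consider the graph whose edges are the pairs $(y,u)$ with $c(y,u)\neq0$. We have shown that each of its vertices has degree zero or at least four. The graph is simple and bipartite. It is also planar, since it lies in the order complex of $(x,w)$, which is a $2$-sphere. By Euler's formula, each of its components has average degree less than four. Hence it has no edges.
\end{proof}

\subsection{Integrality}

\begin{lem}\label{lem:INTEGRAL}
Let $(L_\fc)$ be a linear family which is integral on all proper subintervals. Then it is integral in each of the following cases:
\begin{enumerate}
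\item $\phi$ identifies $\Lambda_{x,w}$ with $\Lambda_{x',w'}$;
\item $d\ge3$ and $[x,w]$ is not exceptional.
\end{enumerate}
\end{lem}
\begin{proof}
Only the coefficient $c$ of $e_1'$ in $L_\fc e_d$ is in doubt.

(1) By \eqref{eq:PLUCKER}, there is a unit $h$ of $R$ in which $t_d$ has exponent $1$. The family takes its balanced function to a rational balanced function with the same top values. By hypothesis and Proposition~\ref{prop:UNITS}, that function belongs to a unit of $R'$, so it is integral. Hence $c\in\ZZ$.

(2) Let $n$ be the index of the lowest diamond of $\fc$. After the flip at $1$, the coefficient of $\tilde e_2'$ in the image of $e_d$ is an integer, and it is congruent to $nc$ modulo $\ZZ$. So $nc\in\ZZ$. Now let $n$ be the index of the highest diamond. The image of $\tilde e_{d-1}=\kappa e_{d-1}+ne_d$ is integral, so again $nc\in\ZZ$. Flips are unimodular, so the denominator of $L_\fc$ is the same for all $\fc$. It therefore divides the index of every diamond containing $x$ or $w$.
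\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{C}]
Clearly (1) implies (2). Assume (2), let $y<z$, and take a point $r\in R_{x,y}$ in the domain of the homeomorphism. By \eqref{eq:PROD} and the contracting action on $N_{y,z}$,
\[
\varinjlim_{O\ni r}H^1(O\cap R_{x,z},\ZZ)=H^1(R_{y,z},\ZZ),
\]
where $O$ runs through the neighborhoods of $r$. Let $u$ be a coatom of $[y,z]$. Along $R_{x,u}$, the pair $(N_{x,z},R_{x,u})$ is an oriented manifold pair of real codimension two. So the value of a class on its positive meridian is defined topologically. The group $H^1(R_{y,z},\ZZ)$ consists of classes of units, and for a unit this value is $\ord_u$. Hence the lattice of values is $\Lambda_{y,z}$, which proves (3).

Now assume (3) for the subintervals listed in Theorem~\ref{C}. For a diamond, $\Lambda_{y,z}$ has index $n(y,z)$ in $\ZZ^2$. For a $k$-crown with $k\ge3$, we have $\Lambda_{y,z}\cong Q_{y,z}$. Under this isomorphism, the label of an atom is the primitive nonnegative vector vanishing at the two coatoms above it. So Proposition~\ref{prop:LINEAR} applies. By Lemma~\ref{lem:INTEGRAL} and induction on subintervals, the linear family is integral. By Theorem~\ref{thm:LIFT}, $\phi$ lifts.
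\end{proof}

\section{Simply laced affine Schubert varieties}\label{sec:ADE}

Let $G$ be simply laced, of affine or finite type. The invariant form is positive semidefinite on the root lattice, and real roots have square length $2$. In affine type, $\delta$ denotes the primitive positive imaginary root.

\begin{lem}\label{lem:KLEIN}
In every diamond we have $\kappa\equiv-1\pmod n$, so that its slice is $XY=Z^n$. The index is $1$ unless the plane of the diamond contains $\delta$. No interval is exceptional.
\end{lem}
\begin{proof}
If the plane does not contain $\delta$, its root system is $A_1\times A_1$ or $A_2$. Any two independent roots then form a basis, so $n=1$. Otherwise $\alpha_s+\alpha_t=\delta$ and $\gamma_{k+1}=(k+1)\alpha_s+k\alpha_t$. By Lemma~\ref{lem:DIHEDRAL}(1), we need only consider $[\mathbf s_k,\mathbf s_{k+2}]$. Its chain with labels $(\alpha_t,\alpha_s)$ gives $\kappa=k$ and $n=k+1$.

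Let $[x,u]$ have length three. If it is a $2$-crown, one of its two diamonds containing $x$ has index $1$, by Lemma~\ref{lem:DIHEDRAL}(1). Otherwise, the planes of two adjacent facets of its cone meet in the line of a real root. They cannot both contain $\delta$, so again one index is $1$.
\end{proof}

\begin{lem}\label{lem:FIVE}
There is no $k$-crown with $k\ge5$.
\end{lem}
\begin{proof}
Take such a crown $[x,w]$ with $\ell(w)$ minimal. Let $s=s_\alpha$ be simple with $sw<w$. An atom $y$ with $sy>y$ lies below $sw$, so there are at most two such atoms. If $sx>x$, every atom except $sx$ is of this kind, and $k\le3$. Hence $sx<x$.

Each atom $y$ with $sy<y$ gives an atom $sy$ of $[sx,sw]$. If some atom has $sy>y$, then $x$ is a further atom of $[sx,sw]$. By minimality, $k=5$, and exactly two atoms $y_1,y_2$ satisfy $sy_i>y_i$. Let $\beta_1,\beta_2$ be their labels.

In the plane $P_i$ spanned by $\alpha$ and $\beta_i$, the chain $x\lessdot y_i\lessdot sy_i$ reads $\mathbf s_j\lessdot\mathbf t_{j+1}\lessdot\mathbf s_{j+2}$ with $j\ge1$. So $\alpha$ and $\beta_i$ are the simple roots of $P_i$, which has type $A_2$ or $A_1^{(1)}$.

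Suppose that some $P_i$ has type $A_1^{(1)}$. Then $\delta$ lies on a facet of $C$. The five atom labels are extremal, hence distinct modulo $\delta$. Modulo $\delta$ they lie in a closed half-plane. But a closed half-plane contains at most four roots of a simply laced finite root system.

So both planes have type $A_2$. In cyclic order, the atom labels are
\[
\beta_1+\alpha,\quad\beta_1,\quad\beta_2,\quad\beta_2+\alpha,\quad\beta=c_1\beta_1+c_2\beta_2+c\alpha .
\]
Convexity gives $c_1,c_2>0$ and $c>c_1+c_2$. Also $c\in\ZZ$, because $Q_{x,w}=Q_{x,sw}\oplus\ZZ\alpha$. Now
\[
2\ge(\beta,\alpha)=2c-c_1-c_2>c\ge1 .
\]
This forces $(\beta,\alpha)=2$ and $c=1$. Then $c_1+c_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A lift preserves indices, by Theorem~\ref{A}. Conversely, suppose that $\phi$ preserves indices. By Lemma~\ref{lem:FIVE} and Proposition~\ref{prop:LINEAR}, there is a linear family. It is integral on diamonds, by \eqref{eq:RANKTWO} and Lemma~\ref{lem:KLEIN}. It is then integral on all subintervals, by Lemmas~\ref{lem:INTEGRAL}(2) and~\ref{lem:KLEIN}. Theorem~\ref{thm:LIFT} gives the lift.
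\end{proof}

\begin{rem}
Changing the orientations of strata only changes the signs of some coordinates of $\Lambda_{y,z}$. So every stratified homeomorphism preserves indices. For the groups of Theorem~\ref{B}, the condition on orientations in Theorem~\ref{A} may therefore be dropped.
\end{rem}

\begin{rem}
In indefinite type, the crowns in Theorem~\ref{C} are needed. Take the Cartan matrix $(\langle\alpha_j,\alpha_i^\vee\rangle)$ with rows $(2,-2,-1)$, $(-1,2,-1)$, $(-1,-2,2)$. Let $x=s_1s_2s_3$ and $w=x^2$. Then $[x,w]$ is a $6$-crown. In cyclic order, and in the basis of simple roots, its atom labels $\beta_1,\dots,\beta_6$ are
\[
(0,1,0),\ (0,0,1),\ (1,0,1),\ (4,1,2),\ (4,2,1),\ (1,1,0).
\]
Any three consecutive labels have determinant $1$, so all indices are $1$ by \eqref{eq:DET}. But $\beta_1+\beta_4=\beta_2+\beta_5\neq\beta_3+\beta_6$. Hence the rotation of the crown by one step lifts on every diamond and does not lift. We do not know whether exceptional intervals exist in any type.
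\end{rem}

\end{document}
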